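\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\rad{\operatorname{rad}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\add{\operatorname{\mathsf{add}}}
\def\per{\operatorname{\mathsf{per}}}
\def\Tria{\operatorname{\mathsf{Tria}}}
\def\Mod{\operatorname{\mathsf{Mod}}}
\def\fmod{\operatorname{\mathsf{mod}}}
\def\Gr{\operatorname{\mathsf{Gr}}}
\def\gr{\operatorname{\mathsf{gr}}}
\def\D{\mathsf{D}}
\def\Db{\mathsf{D^b}}
\def\Ltensor{\otimes^\mathsf{L}}
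\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\SS{\mathcal{S}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[Silting-discreteness of quotients]{Silting-discreteness of quotients and of selfinjective Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homological epimorphism from a silting-discrete (dg) algebra is a silting reduction exactly when the cohomology of its target is bounded above.
Hence silting-discreteness passes along every homological epimorphism of algebras, and to every Verdier quotient that has a silting object.
We also decide which selfinjective Nakayama algebras are silting-discrete, with the exception of a single algebra.
\end{abstract}
\maketitle

\section{Introduction}

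A triangulated category with a silting object is \emph{silting-discrete} if all intervals in its poset of silting objects are finite \cite{Ai1, AI}.
Under this condition every presilting object has a complement \cite{AM}.
For a silting-discrete algebra, moreover, all bounded $t$-structures come from silting objects \cite{AMY}, and every semibrick complex extends to a simple-minded collection \cite{HW}.
The condition is hard to verify.
Only recently was it decided for graded path algebras, by Fushimi \cite{F}, and for the remaining preprojective algebras of Dynkin type, by Kase \cite{Ka}.

Aihara and Honma \cite{AH} asked which constructions preserve silting-discreteness.
They proved that it passes to triangulated subcategories and to quotients by the thick closure of a presilting object.
Thus it passes from an algebra $\Lambda$ to $e\Lambda e$, and to $\Lambda/\Lambda e\Lambda$ when the idempotent $e$ is stratifying.
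For a homological epimorphism $\Lambda\to\Gamma$, their result assumes that $\Gamma$ is finite dimensional and that the kernel of $-\Ltensor_\Lambda\Gamma$ is compactly generated.
The case of a piecewise hereditary source was studied further in \cite{Ai2}.

Our first aim is to remove the hypotheses on the quotient.
The only condition left is one without which the quotient has no silting object at all.

\begin{theorem*}[Theorem \ref{main} and Corollary \ref{quotients}]\label{intro1}
Let $\Lambda$ be a silting-discrete finite dimensional algebra over an algebraically closed field.
For a homological epimorphism $\Lambda\to\B$ of dg algebras, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $H^i(\B)=0$ for $i\gg0$;
\item $\per\B$ has a silting object;
\item the kernel of $-\Ltensor_\Lambda\B$ is generated by a presilting object of $\per\Lambda$.
\end{enumerate}
If they hold, then $\per\B$ is Hom-finite and silting-discrete.
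In particular:
\begin{enumerate}[\rm(1)]
\item the target of any homological ring epimorphism from $\Lambda$ is a silting-discrete finite dimensional algebra;
\item any Verdier quotient of $\per\Lambda$ that has a silting object is silting-discrete.
\end{enumerate}
\end{theorem*}

The source may also be a nonpositive dg algebra.
The theorem is a derived counterpart of the results of \cite{AMV} on ring epimorphisms from $\tau$-tilting finite algebras; those results already give the finite dimensionality in (1).
The proof extends a mutation argument of Hara--Wemyss \cite{HW} to infinite dimensional complexes.

Our second aim concerns the main application in \cite{AH}.
Let $N_{n,r}$ be the selfinjective Nakayama algebra with $n$ simple modules and Loewy length $r$.
It is silting-discrete if $r=2$ or $r\equiv1\pmod n$ \cite[Proposition 3.7]{AH}.
By \cite[Theorem 3.6]{AH} it is not silting-discrete in three ranges: $r\in\{3,4\}$ with $n\geq11$; $r\in\{5,6\}$ with $n\geq r+8$; and $r\geq7$ with $n>2r$.
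For each $r\geq3$ this leaves out all $n\leq 2r$ not dividing $r-1$.
We settle every pair $(n,r)$ but one.

\begin{theorem*}[Theorem \ref{Nakayama}]\label{intro2}
Let $n\geq1$, $r\geq2$ and $(n,r)\neq(6,4)$.
Then $N_{n,r}$ is silting-discrete if and only if
\[r=2,\qquad\text{or}\qquad r\equiv0,1\pmod n,\qquad\text{or}\qquad (n,r)\in\{(4,3),(6,3)\}.\]
\end{theorem*}

We have not been able to decide the case of $N_{6,4}$.
The two sporadic algebras $N_{4,3}$ and $N_{6,3}$ are handled by a positivity property of the graded Euler form, without listing their silting objects.

\section{Main results}

Throughout, $K$ is an algebraically closed field and modules are right modules.
We write $\Hom^i(X,Y):=\Hom(X,Y[i])$, and $\Hom^*$ for the direct sum over all $i$.
An object $T$ of a triangulated category is \emph{presilting} if $\Hom^{>0}(T,T)=0$, and \emph{silting} if in addition $\thick T$ is the whole category.
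Basic silting objects are ordered by $T\geq T'\Leftrightarrow\Hom^{>0}(T,T')=0$.
Results of \cite{AH} are numbered as in its first arXiv version.

Let $\A$ be a nonpositive dg $K$-algebra all of whose cohomologies are finite dimensional.
Then $\per\A$ is Hom-finite and Krull--Schmidt, and we call $\A$ silting-discrete if $\per\A$ is.
For a class $\SS$ of objects of $\D(\A)$, $\Tria\SS$ is the smallest triangulated subcategory containing $\SS$ and closed under direct sums.

We use the following standard facts \cite{HKM, AI, KY}.
Let $T\in\per\A$ be silting and put $H^i_T:=\Hom^i(T,-)$.
The subcategories
\[\D_T^{\leq0}:=\{X\mid H_T^{>0}(X)=0\},\qquad \D_T^{\geq0}:=\{X\mid H_T^{<0}(X)=0\}\]
form a $t$-structure on $\D(\A)$, and $H^0_T$ identifies its heart $\HH_T$ with $\Mod\End(T)$.
For another silting object $T'$, the conditions $T\geq T'$, $T'\in\D_T^{\leq0}$ and $\D_{T'}^{\leq0}\subseteq\D_T^{\leq0}$ are equivalent.

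\subsection{Hearts}

The next lemma adapts the method of Hara--Wemyss \cite{HW}.
It is essential for us that the objects may be infinite dimensional and infinite in number.

\begin{lemma}\label{heart}
Let $\A$ be silting-discrete.
Let $\W$ be a class of objects of $\D(\A)$ whose cohomologies lie in a common finite range of degrees, and assume $\Hom^{<0}(W,W')=0$ for all $W,W'\in\W$.
Then there is a silting object $T\in\per\A$ such that $\W\subseteq\HH_T$ and, in $\HH_T$, every simple quotient of an object of $\W$ embeds in an object of $\W$.
\end{lemma}
\begin{proof}
Choose a basic silting object $T_0$ and $m\geq0$ with $\W\subseteq\D_{T_0}^{\geq0}\cap\D_{T_0}^{\leq m}$.
Put $U:=T_0[-m-1]$, so that $\W[-1]\subseteq\D_U^{\leq0}$.
The basic silting objects $T$ with
\[U\geq T\geq T_0\quad\text{and}\quad\W\subseteq\D_T^{\geq0}\]
form a nonempty finite set.
Let $T$ be a maximal element.
Take $0\neq W\in\W$, and let $\ell\geq0$ be the largest integer with $H^\ell_T(W)\neq0$.
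Since $\End(T)$ is finite dimensional, $H_T^\ell(W)$ has a simple quotient.
Let $L\in\HH_T$ be any such quotient.

We claim that $\Hom(L,W')\neq0$ for some $W'\in\W$.
Suppose not.
Let $T_L$ be the indecomposable summand of $T$ with $\Hom(T_L,L)\neq0$, and take a triangle
\[Y\to T''\xrightarrow{f}T_L\to Y[1]\]
with $f$ a minimal right $\add(T/T_L)$-approximation.
The mutation $T':=Y\oplus T/T_L$ is silting and $T'>T$ \cite{AI}.
We have $Y\in\D_T^{\leq1}$.
Moreover $C:=H^1_T(Y)$ is the cokernel of $H_T^0(f)$, so it has finite length and all its composition factors are $L$.

Let $W'\in\W$.
As $W'\in\D_T^{\geq0}$, we get $\Hom^i(Y,W')=0$ for $i\leq-2$ and $\Hom^{-1}(Y,W')\simeq\Hom(C,W')=0$.
Thus $\W\subseteq\D_{T'}^{\geq0}$.
Next, the morphism $W[\ell]\to L$ is surjective on $H^0_T$, which gives a triangle $W[\ell-1]\to L[-1]\to Z\to W[\ell]$ with $Z\in\D_T^{\leq0}\subseteq\D_U^{\leq0}$.
Hence $L[-1]$ and $C[-1]$ belong to $\D_U^{\leq0}$.
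So does $Y$, being an extension of $C[-1]$ by an object of $\D_T^{\leq0}$.
Therefore $U\geq T'$, which contradicts the maximality of $T$.

A nonzero morphism $L\to W'$ is injective on $H_T^0$, so the composite $W[\ell]\to L\to W'$ is nonzero.
This forces $\ell=0$, and both assertions follow.
\end{proof}

\subsection{Homological epimorphisms}

A morphism $\A\to\B$ of dg algebras is a \emph{homological epimorphism} if the restriction functor $\D(\B)\to\D(\A)$ is fully faithful.
We impose no finiteness condition on $\B$.
Here is the first main theorem.

\begin{theorem}\label{main}
Let $\A$ be silting-discrete, let $\A\to\B$ be a homological epimorphism, and put $F:=-\Ltensor_\A\B$.
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $H^i(\B)=0$ for $i\gg0$;
\item $\per\B$ has a silting object;
\item $\Ker F=\Tria S$ for a presilting object $S$ of $\per\A$.
\end{enumerate}
In this case $F$ induces an equivalence $\per\A/\thick S\simeq\per\B$, and this category is Hom-finite, Krull--Schmidt and silting-discrete.
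\end{theorem}
\begin{proof}
Assume (c).
By \cite[Theorem 2.1]{N}, $F$ induces a fully faithful functor $\per\A/\thick S\to\per\B$ which is dense up to direct summands.
By silting reduction \cite{IY}, the source is Hom-finite and Krull--Schmidt, so the functor is an equivalence.
The object $S$ is a summand of a silting object \cite[Theorem 2.15]{AM}, whose image in the quotient is silting.
The quotient is silting-discrete by \cite[Lemma 2.12]{AH}.
This proves (b) and the last assertion.

If $M\in\per\B$ is silting, then $\B\in\thick M$ gives $\Hom^i(\B,\B)=0$ for $i\gg0$.
So (b) implies (a).

It remains to deduce (c) from (a).
We identify $\D(\B)$ with a triangulated subcategory $\Y$ of $\D(\A)$, which is closed under direct sums and products.
Let $H^{>m}(\B)=0$.
Consider the $t$-structure on $\Y$ generated by $\B$ \cite[Theorem A.1]{AJS}.
Its aisle $\Y^{\leq0}$ is the closure of $\B$ under $[1]$, extensions and direct sums, and $\Y^{\geq0}=\{Y\in\Y\mid H^{<0}(Y)=0\}$.
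Objects of $\Y^{\leq0}$ have no cohomology above degree $m$.
Hence the heart $\W$ is closed under direct sums and has cohomology in degrees $0,\dots,m$, and $\bigcap_k\Y^{\leq k}=0$.

Apply Lemma \ref{heart} to $\W$, and identify $\HH_T$ with $\Mod B$ for $B:=\End(T)$.
In both hearts the short exact sequences are given by triangles.
So $\W$ is closed in $\Mod B$ under kernels, cokernels and images, as well as under extensions and direct sums.
By the lemma, a simple quotient of $W\in\W$ is the image of a morphism in $\W$, so it lies in $\W$.
Hence $W/W\rad B$ and $W\rad B$ lie in $\W$, and by induction so do all radical layers of $W$.
Let $e\in B$ be the sum of the primitive idempotents of the simple modules that are not in $\W$.
Since $\rad B$ is nilpotent, we obtain
\[\W=\{M\in\Mod B\mid Me=0\}.\]
Let $S$ be the summand of $T$ given by $e$, and put $S^\perp:=\{X\mid\Hom^*(S,X)=0\}$.
Then $S^\perp$ consists of the objects $X$ with $H^i_T(X)\in\W$ for all $i$.

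We show that $\Y=S^\perp$.
The bounded objects of $S^\perp$ lie in $\Y$, since they are iterated extensions of shifts of objects of $\W$.
Every $X\in\D(\A)$ is the homotopy colimit of its truncations $\tau_{\leq k}X$ and the homotopy limit of its truncations $\tau_{\geq-k}X$ with respect to $T$, as one checks on $H_T^*$.
Hence $S^\perp\subseteq\Y$.
Conversely, $FS$ is perfect over $\B$, so $FS\in\Y^{\leq k}$ for some $k$.
By adjunction $\Hom^*(FS,\W)=0$.
Thus the $k$-th cohomology of $FS$ in the heart $\W$ vanishes, and $FS\in\Y^{\leq k-1}$.
Repeating this, we get $FS=0$, that is, $\Y\subseteq S^\perp$.

Finally, $\Ker F$ is the left perpendicular category of $\Y=S^\perp$, which is $\Tria S$.
\end{proof}

\begin{corollary}\label{quotients}
Let $\A$ be silting-discrete.
\begin{enumerate}[\rm(1)]
\item If $\A\to\Gamma$ is a homological epimorphism to a $K$-algebra, then $\Gamma$ is finite dimensional and silting-discrete.
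\item Let $\SS$ be a thick subcategory of $\per\A$.
Then $\per\A/\SS$ has a silting object if and only if $\SS=\thick S$ for a presilting object $S$.
In this case it is silting-discrete.
\item Let $(\Y,\D(\A),\mathcal X)$ be a recollement.
If the category of compact objects of $\Y$ has a silting object, then it is silting-discrete, and $\mathcal X=\Tria S$ for a presilting object $S$ of $\per\A$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is the case $\B=\Gamma$.
Every recollement of $\D(\A)$ comes from a homological epimorphism $\A\to\B$ \cite[Section 4]{NS}, which gives (3).
For (2), take the recollement with $\mathcal X=\Tria\SS$.
By \cite[Theorem 2.1]{N}, $\per\B$ is the idempotent completion of $\per\A/\SS$, and $\Tria\SS\cap\per\A=\SS$.
Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Condition (a) is not automatic.
The graded Kronecker algebra with arrows $\alpha$ and $\delta$ of degrees $0$ and $-1$ is silting-discrete \cite[Example 2.19]{AH}.
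Inverting $\delta$ gives a homological epimorphism whose kernel is generated by the cone of $\delta$.
The target contains the polynomial ring in $\alpha\delta^{-1}$, which has degree $1$, so (a)--(c) fail.
Thus compact generation of the kernel does not by itself imply (c).
That implication is used before \cite[Theorem 2.15]{AH}; for a silting-discrete source, Theorem \ref{main} says exactly when it holds.
\end{remark}

\subsection{An obstruction}

Let $\Lambda$ be a finite dimensional algebra.
We call $X\in\Db(\fmod\Lambda)$ a \emph{brick} if $\End(X)=K$ and $\Hom^{<0}(X,X)=0$.
Two bricks $X$ and $Y$ are \emph{orthogonal} if $\Hom^{\leq0}(X,Y)=0=\Hom^{\leq0}(Y,X)$.

For such a pair and $0\neq\alpha\in\Hom^1(X,Y)$, take a triangle $Y\to G_\alpha\to X\xrightarrow{\alpha}Y[1]$.
We have $\Hom^{<0}(G_\alpha,G_\beta)=0$.
A morphism $G_\alpha\to G_\beta$ is determined by the scalars $x$ and $y$ that it induces on $X$ and $Y$, and these satisfy $y\alpha=x\beta$.
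So $G_\alpha$ is a brick, and $G_\alpha$, $G_\beta$ are orthogonal when $\alpha$, $\beta$ are linearly independent.
As in \cite{F}, an infinite orthogonal family rules out silting-discreteness.

\begin{lemma}\label{Kronecker}
If there are orthogonal bricks $X$ and $Y$ with $\dim\Hom^1(X,Y)\geq2$, then $\Lambda$ is not silting-discrete.
\end{lemma}
\begin{proof}
Otherwise, apply Lemma \ref{heart} to an infinite family of pairwise orthogonal bricks $G_\alpha$.
A simple quotient of $G_\alpha$ embeds in some $G_\beta$.
The composite $G_\alpha\to G_\beta$ is nonzero, hence invertible.
So every $G_\alpha$ is simple in $\HH_T$, but $\HH_T$ has only finitely many simple objects.
\end{proof}

An object $E$ is \emph{exceptional} if $\Hom^*(E,E)=K$.
Case (1) below is a graded $3$-Kronecker quiver, which is covered by Fushimi's classification \cite{F}.
We include it because the same computation treats both cases.

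\begin{proposition}\label{obstruction}
Let $E\in\Db(\fmod\Lambda)$ be exceptional and let $A$ be a brick with $\Hom^*(E,A)=0$.
Put $\E:=\Hom^*(A,A)$ and $U:=\Hom^*(A,E)$.
Suppose that one of the following holds for some $d\geq1$.
\begin{enumerate}[\rm(1)]
\item $\E=K$, and $U$ has a basis of three elements, of degrees $0$, $d$ and $2d$.
\item $\E^i$ is one dimensional for $i\in\{0,d,2d,\dots\}$ and zero otherwise, both $\E^d\E^{2d}$ and $\E^{2d}\E^d$ are nonzero, and $U\simeq\E$ as a graded right $\E$-module.
\end{enumerate}
Then $\Lambda$ is not silting-discrete.
\end{proposition}
\begin{proof}
Let $u_j$ span $U^{jd}$, and let $V_m$ be the span of $u_0,\dots,u_{m-1}$.
Define $W_m$ by the triangle
\[W_m\to A\xrightarrow{(u_j)}\bigoplus_{0\leq j<m}E[jd]\to W_m[1].\]
Then $\Hom^*(W_m,A)\simeq\E$ and $\Hom^*(W_m,E)\simeq U/V_m$.
Applying $\Hom(W_m,-)$ to the triangle for $W_{m'}$ gives a long exact sequence
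\[\Hom^i(W_m,W_{m'})\to\E^i\xrightarrow{\mu}M^i:=\bigoplus_{0\leq j<m'}(U/V_m)^{jd+i}\to\Hom^{i+1}(W_m,W_{m'}),\]
where $\mu(\varepsilon)=(u_j\varepsilon)_j$.
The space $M^i$ vanishes unless $d$ divides $i$ and $i\geq(m-m'+1)d$.
Hence each $W_m$ is a brick, and $\Hom^{<0}(W_{m+1},W_m)=0$.

(1) For $(m,m')=(1,2)$, the map $\mu$ is bijective in degree $0$, and $\dim M^d=2$.
So $\Hom^{\leq d}(W_1,W_2)=0$ and $\dim\Hom^{d+1}(W_1,W_2)=2$.
Apply Lemma \ref{Kronecker} to $W_1$ and $W_2[d]$.

(2) For $(m,m')=(3,3)$, the map $\mu$ is injective in degree $d$.
So $\Hom^i(W_3,W_3)=0$ for $1\leq i\leq d$.
For $(m,m')=(3,4)$ and $k=0,1,2$, the map $\mu$ is injective in degree $kd$, and $\dim M^{kd}=k+1$.
Therefore $X:=W_3$ and $Y:=W_4[d]$ are orthogonal bricks with
\[\dim\Hom^1(X,Y)=1,\qquad\Hom^i(X,Y)=0\ \ (2\leq i\leq d),\qquad\dim\Hom^{d+1}(X,Y)\geq2.\]
Let $Y\to G\to X\to Y[1]$ be a nonsplit triangle.
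Then $G$ is a brick and $\Hom^{<0}(G,X)=0$.
Applying $\Hom(X,-)$, we find that $\Hom^{\leq d}(X,G)=0$ and that $\Hom^{d+1}(X,Y)$ embeds in $\Hom^{d+1}(X,G)$.
Apply Lemma \ref{Kronecker} to $X$ and $G[d]$.
\end{proof}

\section{Applications}

Let $N_{n,r}$ be the path algebra of the oriented cycle with $n$ vertices, modulo the paths of length $r$.
This section proves the second main theorem.

\begin{theorem}\label{Nakayama}
Let $n\geq1$, $r\geq2$ and $(n,r)\neq(6,4)$.
Then $N_{n,r}$ is silting-discrete if and only if $r=2$, or $r\equiv0,1\pmod n$, or $(n,r)\in\{(4,3),(6,3)\}$.
\end{theorem}

The cases $r=2$ and $r\equiv1\pmod n$ are \cite[Proposition 3.7]{AH}.
The rest consists of Propositions \ref{negative}, \ref{divisible} and \ref{sporadic}.

\subsection{Silting-indiscrete Nakayama algebras}

The cyclic Nakayama algebra with \emph{Kupisch series} $(c_0,\dots,c_p)$ has simple modules $S_i$, $i\in\Z/(p+1)$.
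The projective cover $P_i$ of $S_i$ has composition factors $S_i,S_{i+1},\dots,S_{i+c_i-1}$, read from the top.

\begin{lemma}\label{small}
The cyclic Nakayama algebras with the following Kupisch series are not silting-discrete:
\begin{enumerate}[\rm(i)]
\item $(2m,2m-1)$ with $m\geq2$;
\item $(3,3,2,\dots,2)$ with at least two entries equal to $2$;
\item $(4,3,3,3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a:=0$ in case (i) and $a:=1$ in case (ii).
Let $E:=S_a$ and $A:=P_a/\rad^2P_a$.
Since $\rad P_a\simeq P_{a+1}$, the module $E$ has the projective resolution $P_{a+1}\to P_a$.
This shows that $E$ is exceptional and $\Hom^*(E,A)=0$.
We will see that $P_{a+1}$ does not occur in the minimal projective resolution of $A$.
Then $\Hom^*(A,S_{a+1})=0$, and the surjection $A\to E$ induces an isomorphism $\E\simeq U$ of right $\E$-modules.

(i) We have $\End(P_0)=K[t]/(t^m)$, and $A$ has the resolution
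\[\cdots\xrightarrow{t}P_0\xrightarrow{t^{m-1}}P_0\xrightarrow{t}P_0.\]
Hence $\E\simeq\Ext^*_{K[t]/(t^m)}(K,K)$.
This is $K[\xi]$ for $m=2$ and $K[\xi,u]/(\xi^2)$ for $m>2$, with $\deg\xi=1$ and $\deg u=2$.
Proposition \ref{obstruction}(2) applies with $d=1$.

(ii) The successive syzygies of $A$ are $S_3,\dots,S_p,S_0,A$.
So the resolution has period $p$, with terms $P_1,P_3,\dots,P_p,P_0$.
Hence $\E=K[v]$ with $\deg v=p$, and Proposition \ref{obstruction}(2) applies with $d=p$.

(iii) For $i=0,1,2$, let $X_i$ be the complex $P_{i+1}\to P_i$ in degrees $-1,0$ given by the arrow.
Then $X_0\simeq S_0$, while for $i=1,2$ we have $H^0(X_i)=S_i$ and $H^{-1}(X_i)=S_{i-1}$.
The space $\Hom^*(X_i,S_j)$ is $K$ in degree $0$ if $j=i$, is $K$ in degree $1$ if $j=i+1$, and is zero otherwise.
It follows that each $X_i$ is exceptional and that $\Hom^*(X_j,X_i)=0$ for $j>i$.
Moreover, $\Hom^*(X_0,X_1)$ and $\Hom^*(X_1,X_2)$ have bases in degrees $-1,1$, and $\Hom^*(X_0,X_2)$ is $K$ in degree $0$.

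Take the evaluation triangle
\[L\to X_1[-1]\oplus X_1[1]\to X_2\to L[1].\]
Being a mutation of an exceptional pair, $L$ is exceptional.
Also $\Hom^*(L,X_0)=0$.
Both morphisms in $X_1[1]\to S_1[1]\to X_2$ become bijective under $\Hom(X_0,-)$, so the evaluation map is surjective on $\Hom^*(X_0,-)$.
Under this functor the middle term has a basis in degrees $-2,0,0,2$.
Hence $\Hom^*(X_0,L)$ has a basis in degrees $-2,0,2$.
Proposition \ref{obstruction}(1) applies with $A=X_0$, $E=L[-2]$ and $d=2$.
\end{proof}

\begin{proposition}\label{negative}
Assume that $r\geq3$, $r\not\equiv0,1\pmod n$ and $(n,r)\notin\{(4,3),(6,3),(6,4)\}$.
Then $N_{n,r}$ is not silting-discrete.
\end{proposition}
\begin{proof}
By \cite[Corollary 2.11]{AH}, it suffices to find an idempotent $e$ such that $eN_{n,r}e$ appears in Lemma \ref{small}.
Choose $p+1$ vertices of the cycle, with successive gaps $g_0,\dots,g_p$ summing to $n$, and extend the gaps periodically.
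If all $g_k<r$, then the corresponding truncation is a cyclic Nakayama algebra.
The entry $c_k$ of its Kupisch series is the least $c$ with $g_k+\dots+g_{k+c-1}\geq r$.

If $r>n$, write $r=mn+s$ with $m\geq1$ and $2\leq s<n$.
The gaps $(1,n-1)$ give the series $(2m+2,2m+1)$.

If $r<n\leq2r-3$, the gaps $(1,n-r,1,r-2)$ give $(4,3,3,3)$.

If $n=2r-2$, then $r\geq5$, and the gaps $(r-3,1,r-3,3)$ give $(3,3,2,2)$.

Finally, let $n\geq2r-1$ and put $\rho:=n-2r+3\geq2$.
The gaps $(r-2,1,r-2,g_3,\dots,g_p)$ give $(3,3,2,\dots,2)$ provided that the tail $(g_3,\dots,g_p)$ has sum $\rho$ and satisfies
\[1\leq g_k<r,\qquad g_3,g_p\geq2,\qquad g_k+g_{k+1}\geq r\quad(3\leq k<p).\]
Such tails are $(\rho)$ for $2\leq\rho<r$, $(2,r-2)$ for $\rho=r\geq4$, $(2,r-1)$ for $\rho=r+1$, and $(2,2,2)$ for $r=3$ and $\rho=6$.
Appending $(r-2,2)$ to a tail preserves the conditions and raises $\rho$ by $r$.
So every $\rho\geq2$ occurs, except for $\rho=r=3$, which is the excluded pair $(6,3)$.
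\end{proof}

\subsection{A finiteness criterion}

Let $\Lambda$ be a finite dimensional algebra and $T=\bigoplus_aT_a$ a basic silting object.
The simple objects $L_a$ of $\HH_T$ are bricks in $\Db(\fmod\Lambda)$.
They are characterized by the condition that $\Hom^i(T_b,L_a)$ is $K$ for $(b,i)=(a,0)$ and zero otherwise \cite{KY}.
We call $T$, and also the bricks $L_a$, \emph{reachable} if $T$ is obtained from $\Lambda$ by iterated irreducible left mutation.

\begin{lemma}\label{criterion}
Assume that, for each finite range of degrees, the reachable bricks with cohomology in that range have only finitely many classes in $K_0(\fmod\Lambda)$.
Then $\Lambda$ is silting-discrete.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.4]{AM}, it suffices to show that the interval $\{T\mid P\geq T\geq P[1]\}$ is finite for each reachable $P$.
The hearts of its elements lie in $\D_P^{\geq-1}\cap\D_P^{\leq0}$, so their cohomologies lie in a fixed finite range.
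The classes $[T_a]\in K_0(\per\Lambda)$ form the basis dual to the classes $[L_a]$.
They determine $T$ within the interval, by \cite{IJY} and \cite[Theorem 5.5]{AIR}.
So the interval contains only finitely many reachable objects.
Whenever $P'>T$, some irreducible left mutation $P''$ of $P'$ satisfies $P''\geq T$ \cite[Theorem 2.35 and Proposition 2.36]{AI}.
Starting from $P$, this process must stop at $T$.
Hence every element of the interval is reachable.
\end{proof}

The next result is in the spirit of the reduction theorems of Eisele \cite{E} and Gnedin \cite{G}.
We give a direct proof.

\begin{proposition}\label{divisible}
If $n$ divides $r$, then $N:=N_{n,r}$ is silting-discrete.
\end{proposition}
\begin{proof}
Let $H$ be the path algebra of the oriented cycle, which is hereditary.
Then $N=H/(z)$, where the sum $z$ of the paths of length $r$ is central and regular.
So the complex of bimodules $N\Ltensor_HN$ has cohomology $N$ in degrees $-1$ and $0$.
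For a brick $X$, this gives a triangle $X[1]\to X\Ltensor_HN\to X\to X[2]$, and hence
\[\End_{\D(H)}(X)\simeq\Hom_{\D(N)}(X\Ltensor_HN,X)\simeq\End_{\D(N)}(X)=K.\]
Thus $X$ is indecomposable in $\D(H)$, and so it has cohomology in a single degree.
Therefore $X$ is a shift of one of the finitely many indecomposable $N$-modules.
Apply Lemma \ref{criterion}.
\end{proof}

\subsection{Two sporadic algebras}

In this subsection $n$ is $4$ or $6$, and $N:=N_{n,3}$.

\begin{proposition}\label{sporadic}
The algebras $N_{4,3}$ and $N_{6,3}$ are silting-discrete.
\end{proposition}

Let $R:=K[x]/(x^3)$ with $\deg x=1$.
Write $\Gr R$ for the category of $\Z$-graded $R$-modules and $\gr R$ for its finite dimensional objects.
The functor $\langle j\rangle$ raises degrees by $j$, and we now put $S_j:=K\langle j\rangle$ and $P_j:=R\langle j\rangle$.
As $P_j$ is the injective hull of $S_{j+2}$, Serre duality reads
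\[\Hom(Y,Z)\simeq\Hom(Z,Y\langle-2\rangle)^*\qquad\text{for $Y$ perfect and $Z\in\Db(\gr R)$.}\]
The $N$-modules are the $\Z/n$-graded $R$-modules.
Reducing degrees modulo $n$ gives a functor $X\mapsto\overline X$ with
\[\Hom^i(\overline X,\overline Y)=\bigoplus_{w\in n\Z}\Hom^i(X,Y\langle w\rangle)\qquad\text{for }X\in\Db(\gr R)\text{ and }Y\in\Db(\gr R).\]
For perfect $X$ this holds for all $Y\in\D(\Gr R)$.
We call the objects $\overline X$ \emph{gradable}.

\begin{lemma}\label{gradable}
Every reachable brick over $N$ is gradable.
\end{lemma}
\begin{proof}
If $Y\in\Db(\gr R)$ is indecomposable, then the graded algebra $\End(\overline Y)$ has a local degree zero part, so it is local \cite{GG}.
Hence summands of gradable objects are gradable.
Suppose that $T=\bigoplus_a\overline{Y_a}$ is a basic silting object.
A homogeneous basis of $\bigoplus_{b\neq a}\Hom(\overline{Y_a},\overline{Y_b})$ gives a left approximation of $\overline{Y_a}$ with gradable cone.
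The new summand of the mutation is a summand of this cone.
By induction, all summands of reachable silting objects are gradable.

For such a $T$, the objects $Y_a\langle w\rangle$ with $w\in n\Z$ are compact generators of $\D(\Gr R)$ with no extensions of positive degree between them.
They define a $t$-structure whose heart is the category of graded $\End(T)$-modules \cite[Section 4]{AI}.
The one dimensional graded module at $a$ corresponds to an object $X$ for which $\overline X$ satisfies the characterization of $L_a$.
\end{proof}

Our next goal is to show that the cohomology of a gradable brick is concentrated near a line.
The idea comes from the relation between $N_{2,3}$ and the cuspidal cubic \cite{LP}, and from Harder--Narasimhan filtrations on that curve \cite{BK}.
The proof uses no geometry.

For a graded complex $Y$, we say that $H^{-k}(Y)_j$ has \emph{height} $2k-j$.
The autoequivalence $\sigma:=\langle2\rangle[1]$ preserves heights.
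For $c\in\Z$, let $\U_c$ be the aisle in $\D(\Gr R)$ generated by the $P_j[k]$ with $2k-j\geq c$ \cite[Theorem A.1]{AJS}.
Its right perpendicular category $\V_c$ consists of the complexes whose cohomology has heights $<c$.
The cohomology of an object of $\U_c$ has heights $\geq c-2$.
We have $\U_c\langle w\rangle[i]=\U_{c-w+2i}$, and likewise for $\V_c$.

The minimal projective resolution of $S_j$ shows that $S_j[k]\in\U_{2k-j}$.
So for each nonzero $X\in\Db(\gr R)$ there is a largest $c$ with $X\in\U_c$.
Consider also a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\U_c$ and $X''\in\V_c$, for any $c$.
The last morphism is zero on cohomology, since $X'[1]$ has heights $\geq c$.
Thus $X'$ and $X''$ again lie in $\Db(\gr R)$.

Choose $\zeta\in K$ with $1+\zeta+\zeta^2=0$.
As for modules over a Taft algebra, the rule
\[x(a\otimes b):=xa\otimes b+\zeta^{\deg a}a\otimes xb\]
makes the tensor product over $K$ of two graded $R$-modules a graded $R$-module.
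This bifunctor is exact, and $S_j\otimes M\simeq M\langle j\rangle$.
Filtering $M$ by simple modules shows that $P_j\otimes M$ is projective.
Define a perfect complex $Q$, with $P_0$ in degree $0$, by
\[Q:=\begin{cases}
(P_6\xrightarrow{x}P_5\xrightarrow{x^2}P_3\xrightarrow{x^2}P_1\xrightarrow{x}P_0)&\text{if }n=4,\\
(P_4\xrightarrow{x}P_3\xrightarrow{x^2}P_1\xrightarrow{x}P_0)&\text{if }n=6.
\end{cases}\]
Its cohomology consists of $S_0$, $\sigma^2S_0$, $\sigma^4S_0$ if $n=4$, and of $S_0$, $\sigma^3S_0$ if $n=6$.
So for $Y\in\Db(\gr R)$, the projection $Q\to S_0$ induces a natural morphism $\pi_Y:Q\otimes Y\to Y$ with the following properties:
\begin{itemize}
\item $Q\otimes Y$ is perfect, and $\pi_Y$ is surjective on cohomology;
\item the cocone of $\pi_Y$ is an iterated extension of objects $\sigma^kY$ with $k\geq2$ and $2k\in n\Z$.
\end{itemize}
In particular, $Q\otimes-$ preserves $\U_c$ and $\V_c$ within $\Db(\gr R)$.

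\begin{lemma}\label{thin}
Let $X\in\Db(\gr R)$ be such that $\overline X$ is a brick.
\begin{enumerate}[\rm(1)]
\item $X\in\U_c\cap\V_{c+1}$ for some $c$.
\item Put $\chi_w:=\sum_i(-1)^i\dim\Hom^i(Q\otimes X,X\langle w\rangle)$.
Then $\chi_0\leq1$, and $\chi_w=0$ for all negative $w\in n\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\overline X$ is a brick, the description of the cocone of $\pi_X$ gives, for $w\in n\Z$ and $i\leq0$,
\begin{equation}\label{low}
\Hom^i(Q\otimes X,X\langle w\rangle)=\begin{cases}K\pi_X&\text{if }w=i=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

(1) Let $c$ be maximal with $X\in\U_c$.
Take a triangle $X'\to X\xrightarrow{b}X''\to X'[1]$ with $X'\in\U_{c+1}$ and $X''\in\V_{c+1}$.
By maximality, $b\neq0$.
The cone of $\pi_X$ lies in $\U_{c+2}$, so $b$ does not factor through it.
Thus $b\pi_X\neq0$.
By Serre duality,
\[\Hom(Q\otimes X'',X'[1])\simeq\Hom(X',\sigma^{-1}(Q\otimes X''))^*=0.\]
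Hence $\pi_{X''}=bg$ for some $g:Q\otimes X''\to X$.
By \eqref{low}, we have $g\circ(Q\otimes b)=\lambda\pi_X$ for some $\lambda\in K$.
Then
\[\lambda\,b\pi_X=\pi_{X''}\circ(Q\otimes b)=b\pi_X,\]
so $\lambda=1$.
Therefore $\pi_X$ factors through $Q\otimes X''\in\V_{c+1}$.
Since $\pi_X$ is surjective on cohomology, $X\in\V_{c+1}$.

(2) The space $\Hom^i(Q\otimes X,X\langle w\rangle)$ is dual to $\Hom(X\langle w\rangle[i],(Q\otimes X)\langle-2\rangle)$.
By (1), the two arguments here lie in $\U_{c-w+2i}$ and $\V_{c+3}$, respectively.
So the space vanishes when $2i-w\geq3$.
This covers $i\geq0$ if $w\leq-4$, and $i\geq2$ if $w=0$.
Together with \eqref{low}, this proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sporadic}]
We verify the hypothesis of Lemma \ref{criterion}.
By Lemma \ref{gradable}, a reachable brick has the form $\overline X$.
Suppose that its cohomology lies in a given range of $\ell+1$ consecutive degrees, and put
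\[f(z):=\sum_{i,j}(-1)^i\dim H^i(X)_j\,z^j.\]
By Lemma \ref{thin}(1), only the heights $c-2$, $c-1$ and $c$ occur in $X$.
So $f$ is a power of $z$ times an integer polynomial of degree at most $2\ell+2$.
The class of $\overline X$ is the image of $f$ in $K_0(\fmod N)=\Z[z]/(z^n-1)$.
It therefore suffices to bound the coefficients of $f$ in terms of $\ell$.

Put
\[(\kappa(q),\beta):=\begin{cases}(1+q+q^2,\ 1/4)&\text{if }n=4,\\(1-q,\ 1/3)&\text{if }n=6.\end{cases}\]
Write classes of perfect complexes in the basis $[P_j]=z^j$.
Then $Q$ has class
\[p(z):=\frac{\kappa(z^n)}{1+z+z^2},\]
and $Q\otimes X$ has class $p(z)f(z)$.
Hence $\sum_w\chi_wz^w=p(z)f(z)f(z^{-1})$.

Let $h(q):=\kappa(q)^{\beta-1}=\sum_{k\geq0}h_kq^k$ on the open unit disc, with $h_0=1$.
Its singularities on the unit circle have order $1-\beta<1$.
So $h(\rho z^n)$ converges to $h(z^n)$ in $L^1$ of the circle as $\rho\to1^-$.
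Let $\oint$ denote the mean value over the circle.
By Lemma \ref{thin}(2),
\[\oint|f(z)|^2\,p(z)h(z^n)=\sum_{k\geq0}h_k\chi_{-kn}=\chi_0\leq1.\]
Taking real parts, we obtain
\begin{equation}\label{bound}
\oint|f|^2\,\operatorname{Re}\omega\leq1,\qquad\text{where}\quad\omega(z):=\frac{\kappa(z^n)^\beta}{1+z+z^2}.
\end{equation}

We compute the argument of $\omega$ at $z=e^{i\phi}$.
By symmetry, we may take $0<\phi<\pi$.
The denominator has argument $\phi$ for $\phi<2\pi/3$ and $\phi-\pi$ for $\phi>2\pi/3$.

Let $n=4$.
The zeros $\phi=\frac\pi6,\frac\pi3,\frac{2\pi}3,\frac{5\pi}6$ of $\kappa(z^4)$ cut $(0,\pi)$ into five intervals, numbered $j=0,\dots,4$.
On the $j$-th interval the numerator has argument $\phi-j\pi/4$.
So $\arg\omega$ takes the values $0,-\frac\pi4,-\frac\pi2,\frac\pi4,0$.

Let $n=6$.
On the interval $(j\pi/3,(j+1)\pi/3)$, $j=0,1,2$, the numerator has argument $\phi-(2j+1)\pi/6$.
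So $\arg\omega$ takes the values $-\frac\pi6,-\frac\pi2,\frac\pi6$.

In both cases $\operatorname{Re}\omega\geq0$ almost everywhere, and $\operatorname{Re}\omega>0$ on an arc.
Hence the left-hand side of \eqref{bound} is a positive definite quadratic form on the space of real polynomials of degree at most $2\ell+2$.
Only finitely many integer polynomials satisfy \eqref{bound}, and the proof is complete.
\end{proof}

\begin{remark}
For $N_{6,4}$ we write $S_j$ for the graded simple modules over $K[x]/(x^4)$.
The analogue of $Q$ then has cohomology $S_0$ and $S_{12}[5]$, whereas Serre duality calls for $\sigma=\langle3\rangle[1]$.
Since $S_{12}[5]$ is not of the form $\sigma^kS_0$, the proof of Lemma \ref{thin} breaks down.
The truncations used in Proposition \ref{negative} are not available either.
Whether $N_{6,4}$ is silting-discrete remains open.
\end{remark}

\end{document}
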